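\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Avoid}{\textsc{Avoid}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Ck}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}

\title{Range Avoidance with Locality Three:\\ Hardness at Linear Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\NC^0_3$-\Avoid{} problem we are given a map $\Ck\colon\{0,1\}^n\to\{0,1\}^m$, $m>n$, whose outputs each read at most three inputs, and we must find a string that $\Ck$ never outputs. Gajulapalli, Golovnev, Nagargoje, and Saraogi (RANDOM 2023) showed that a polynomial-time algorithm for $m=n+O(n^{2/3})$ would give explicit rigid matrices. Guruswami, Lyu, and Yuan (SODA 2026) solved the problem for $m=\Omega(n\log n)$.

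We show that the barrier extends to linear stretch. For some constant $\eps>0$, a polynomial-time algorithm for $m=(1+\eps)n$ would give explicit $N\times N$ matrices over $\F_2$ that differ from every matrix of rank $N^{1/200}$ in $49\%$ of their entries. The stretch is optimal up to a constant factor, since the problem can be solved in polynomial time for $m\geq Cn$.

The main step is to show that all low-rank matrices, taken in batches, lie within relative distance $1/4$ of one fixed linear code of small rate that has a linear-size encoder. In particular, constructing rigid matrices reduces to the Remote Point Problem of Alon, Panigrahy, and Yekhanin.
\end{abstract}

\section{Introduction}

An instance of Range Avoidance (\Avoid) is a circuit $\Ck\colon\{0,1\}^n\to\{0,1\}^m$ with \emph{stretch} $m>n$, and a solution is any $y\notin\Range(\Ck)$. The problem was defined by Kleinberg, Korten, Mitropolsky, and Papadimitriou~\cite{KKMP21}. Korten~\cite{Kor21} showed that solving it deterministically would give explicit constructions of many objects that are known to exist by counting, among them rigid matrices. A matrix is $(r,s)$-rigid if its rank cannot be brought down to $r$ by changing at most $s$ entries in each row.

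In $\NC^0_k$-\Avoid{}, each output reads at most $k$ inputs. Locality two is easy, while locality four already captures several explicit construction problems~\cite{RSW22,GLW22}. Locality three was treated by Gajulapalli, Golovnev, Nagargoje, and Saraogi~\cite{GGNS23}. For $1/2\le\delta\le1$, they showed that an algorithm for stretch $n+O(n^{2/(2+\delta)})$ gives $(N^\delta/10,N^{\delta-1/2}/10)$-rigid $N\times N$ matrices. Their main theorem is the case $\delta=1$, where the stretch is $n+O(n^{2/3})$ and Valiant's argument~\cite{Val77} yields a super-linear lower bound for log-depth linear circuits. In all of these instances $m-n=O(n^{4/5})$. With an $\NP$ oracle, taking disjoint copies raises the exponent to any constant below one, but $m/n$ still tends to~$1$.

The same paper gave a polynomial-time algorithm for stretch $n^{k-1}/\log n$. After work of Korten, Pitassi, and Impagliazzo~\cite{KPI25}, Guruswami, Lyu, and Yuan~\cite{GLY26} reached $O_k(n^{(k-1)/2}\log n)$, which is $O(n\log n)$ for $k=3$. Li, Ren, and Zhong~\cite{LRZ26} proved that $\NC^0$-\Avoid{} is hard if there are demi-bits generators in $\NC^0$. These results leave the following question unanswered.

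\begin{openproblem}\label{op:linear}
Does an explicit construction problem reduce to $\NC^0_3$-\Avoid{} with stretch $n+\Omega(n)$?
\end{openproblem}

A related question concerns the Remote Point Problem, where one is given a subspace of $\F_2^M$ and must find a vector far from it. Alon, Panigrahy, and Yekhanin~\cite{APY09} proposed it as an easier step towards rigidity: a remote point has to be far from one given subspace, whereas the rows of a rigid matrix have to escape all subspaces at once. As noted in~\cite{LRZ26}, progress on this problem has so far not led to better rigid matrices.

\begin{openproblem}\label{op:remote}
Would an algorithm for the Remote Point Problem give explicit rigid matrices?
\end{openproblem}

\subsection{Our Results}

Our main result answers Open Problem~\ref{op:linear}.

\begin{thm}\label{thm:main}
For every $\gamma\in(0,1/2)$ there is an $\eps>0$ such that an $\FP$ (resp.\ $\FP^\NP$) algorithm for $\NC^0_3$-\Avoid{} with stretch $m\ge(1+\eps)n$ gives an $\FP$ (resp.\ $\FP^\NP$) construction of $(N^{1/200},(1/2-\gamma)N)$-rigid matrices in $\F_2^{N\times N}$ for all large $N$.
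\end{thm}

To our knowledge, no polynomial-time construction tolerates a constant fraction of changes at polynomial rank. Friedman's matrices~\cite{Fri93} tolerate $\Omega(\frac Nr\log\frac Nr)$ changes per row at rank $r$. In characteristic other than two, recent bounds of Cao, Qi, and Wang (see the account in~\cite{Tom26}) tolerate a constant fraction at rank $2^{\sqrt{\log N}}$. The $\FP^\NP$ constructions of~\cite{AC19,BHPT20} do so at rank up to $2^{\Omega(\log N/\log\log N)}$.

Compared with~\cite{GGNS23}, Theorem~\ref{thm:main} has optimal order of stretch and a nearly optimal number of changes, but a smaller rank. This rank is too small for Valiant's argument, so we do not obtain the log-depth circuit lower bound at linear stretch.

The proof goes through a positive answer to Open Problem~\ref{op:remote}. It suffices to find a remote point for one explicit code, and this code has a linear-size encoder.

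\begin{thm}\label{thm:code}
For every constant $\rho>0$ and all large $N$, one can construct in time $\mathrm{poly}(N)$ a linear circuit with $M$ outputs, at most $\rho M$ inputs, and size $O(M)$, together with a polynomial-time map $R\colon\F_2^M\to\F_2^{N\times N}$, with the following property. If $z$ has distance at least $(1/4+\delta)M$ from the range of the circuit, then $R(z)$ differs from every matrix of rank at most $N^{1/200}$ in at least $(2\delta-o(1))N^2$ entries.
\end{thm}

We give two further consequences in Section~\ref{sec:consequences}. For every $k$, $\NC^0_k$-\Avoid{} with large linear stretch reduces to $\NC^0_3$-\Avoid{} with linear stretch. Also, an $\FP$ algorithm for stretch $(1+\eps)n$ would give short certificates that random $3$-XOR systems with $O(n)$ equations are far from satisfiable.

Finally, we observe that spectral sparsification removes the logarithm from the algorithm of~\cite{GLY26} for $k=3$.

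\begin{thm}\label{thm:alg}
There is a constant $C$ such that $\NC^0_3$-\Avoid{} with stretch $m\ge Cn$ is in $\FP$.
\end{thm}

Thus one cannot replace $1+\eps$ by $C$ in Theorem~\ref{thm:main} without constructing the rigid matrices unconditionally.

\subsection{Proof Overview}

\paragraph{From remote points to locality three.}
Suppose that a set $Z\subseteq\F_2^M$ lies in the range of a degree-$2$ map with $(1-\Omega(1))M$ variables. The encoding of~\cite{AIK06}, used for range avoidance in~\cite{RSW22,GGNS23}, lowers the locality to three by adding one input and one output per operation. So the stretch stays linear if the map uses $O(M)$ operations. We construct such a map for the Hamming ball of radius $(1/2-\gamma)M$. Adding the encoder of a code then covers all points close to that code.

\paragraph{Low-rank matrices are close to one code.}
The reduction of~\cite{GGNS23} spends $r$ operations on each entry of a rank-$r$ matrix, which is what limits its stretch. We show instead that every batch $Z$ of rank-$r$ matrices can be written as $v+f\cdot g$. Here $v$ belongs to a fixed code $V$ of small rate, and $f\cdot g$ is a single coordinatewise product, which we may take to have relative weight at most $1/4$.

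We start from Sch\"onhage's identity~\cite{Sch81}, in the form in which Coppersmith~\cite{Cop82} and Alman and Vassilevska Williams~\cite{AV26} use it for thin matrix products. Its $L$th tensor power has outputs on levels $0,\dots,L$, and their method places the desired products on one level $j$. We add correction terms that make the next $\Omega(L)$ levels vanish. The code $V$ is then generated by levels far below $j$.

\paragraph{A linear-size encoder.}
Evaluating the tensor power directly would cost $\Theta(\log N)$ additions per output. To avoid this, we split its $L$ coordinates into groups of constant size. Each group defines a code of tiny rate with a linear-size encoder. Because of the gap between the levels, every generator of $V$ lies in a constant fraction of these codes. Which codes these are depends on the generator, so we encode $\Theta(L)$ copies of $V$ together and treat the other groups as erasures. A similar use of codes appears in homomorphic secret sharing~\cite{FIKW22}.

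\subsection{Open Problems}

The main remaining question is whether the rank can be raised to Valiant's regime.

\begin{openproblem}
Does an algorithm for $\NC^0_3$-\Avoid{} with stretch $(1+\eps)n$, for a small enough constant $\eps>0$, give $(\Omega(N),N^{\Omega(1)})$-rigid matrices?
\end{openproblem}

We have not optimized any constants, and $1+\eps$ is far from $C$.

\begin{openproblem}
For which constants $C$ is $\NC^0_3$-\Avoid{} with stretch $Cn$ in $\FP$?
\end{openproblem}

\subsection{Structure}
Section~\ref{sec:prelims} contains the definitions, the known results we use, and the reduction to locality three. Section~\ref{sec:hardness} proves Theorems~\ref{thm:main} and~\ref{thm:code}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\section{Preliminaries}\label{sec:prelims}

We write $|z|$ for Hamming weight, $H$ for binary entropy, and $\mathbf 1[\cdot]$ for an indicator. Products of vectors are coordinatewise. All reductions are deterministic, run in polynomial time, and make one call to the algorithm for the target problem. They therefore apply to both $\FP$ and $\FP^\NP$.

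\subsection{Circuits and Matrix Rigidity}

\begin{definition}
A matrix in $\F_2^{N\times N}$ is \emph{$(r,s)$-rigid} if it is not the sum of a matrix of rank at most $r$ and a matrix with at most $s$ ones in each row.
\end{definition}

\begin{definition}
A \emph{linear circuit} consists of fan-in-two XOR gates whose leaves are variables or $0$. In a \emph{quadratic circuit}, the leaves may also be monomials of degree at most two. The \emph{size} is the total number of variables, leaves, gates, and outputs. A \emph{$(\nu,S)$-cover} of a set $Z\subseteq\F_2^M$ is a quadratic circuit with at most $\nu$ variables and size at most $S$ whose range contains $Z$.
\end{definition}

Adding a $(\nu_1,S_1)$-cover of $Z_1$ to a $(\nu_2,S_2)$-cover of $Z_2$, on disjoint variables, gives a $(\nu_1+\nu_2,S_1+S_2+O(M))$-cover of $Z_1+Z_2$. All covers below are constructible in polynomial time. Objects of constant size are hard-wired.

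\subsection{Expanders and Codes}

\begin{fact}[\cite{Alo21,Tan84}]\label{fact:expander}
For every $\lambda>0$ there is a $d$ such that, for all large $\ell$, one can construct in time $\mathrm{poly}(\ell)$ a $d$-regular graph on $\ell$ vertices in which every vertex set $Y$ has at least $|Y|/(\lambda^2+|Y|/\ell)$ neighbors.
\end{fact}

\begin{fact}[\cite{Spi96,KKB88}]\label{fact:spielman}
There is a $\delta_0>0$ such that, for all large $\ell$, one can construct in time $\mathrm{poly}(\ell)$ a linear map $E\colon\F_2^k\to\F_2^\ell$ with $k\ge\delta_0\ell$ and $|Ee|>\delta_0\ell$ for all $e\neq0$, together with a linear circuit of size $O(\ell)$ for the transpose $E^T$.
\end{fact}

This is Spielman's code padded with zeros. Transposing a linear circuit changes its size by at most a constant factor.

\begin{fact}[\cite{Coh83}]\label{fact:covering}
For fixed $p\in(0,1/2)$ and $B\to\infty$, there is a subspace $U\subseteq\F_2^B$ of dimension $(1-H(p))B+o(B)$ such that every vector is within distance $pB$ of $U$.
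\end{fact}

\subsection{Quadratic Circuits and Locality Three}

The next lemma is the encoding of~\cite{AIK06}, as used in~\cite{RSW22,GGNS23}, except that partial sums may be shared between outputs.

\begin{lemma}\label{lem:encoding}
Given a $(\nu,S)$-cover of $Z\subseteq\F_2^M$, one can construct an $\NC^0_3$ circuit $\Ck$ with at most $\nu+t$ inputs and exactly $M+t$ outputs, where $t\le S$, and a polynomial-time map $\Dec$, such that $y\notin\Range(\Ck)$ implies $\Dec(y)\notin Z$.
\end{lemma}
\begin{proof}
Let $x$ be the variables of the cover. Add an input $r_g$ for each of its $t$ leaves and gates. The circuit $\Ck$ outputs $r_g+\mu(x)$ for each leaf $g$ labeled $\mu$, and $r_g+r_a+r_b$ for each gate $g=a+b$. It also outputs $r_{g_1},\dots,r_{g_M}$, where $g_1,\dots,g_M$ are the output nodes. Each output reads at most three inputs.

Write $y=((o_g)_g,z)$ accordingly. Put $\Delta_g=o_g$ at a leaf and $\Delta_g=o_g+\Delta_a+\Delta_b$ at a gate $g=a+b$. Define $\Dec(y)_i=z_i+\Delta_{g_i}$. If the cover outputs $\Dec(y)$ on some $x$, let $r_g$ be $\Delta_g$ plus the value of $g$ on $x$. Then $\Ck(x,r)=y$.
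\end{proof}

\section{Hardness of $\NC^0_3$-\Avoid{} with Linear Stretch}\label{sec:hardness}

In Section~\ref{sec:ball} we reduce the search for remote points to $\NC^0_3$-\Avoid{}. In Section~\ref{sec:lowrank} we construct a code that is close to all low-rank matrices, and in Section~\ref{sec:encoder} we embed copies of it in a code with a linear-size encoder. Section~\ref{sec:consequences} combines these steps.

\subsection{From Remote Points to Range Avoidance}\label{sec:ball}

We first cover vectors with few nonzero blocks.

\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item[(1)] For all $0<a<b<1$ there is a $d$ such that, for every constant $W$ and all large $T$, the vectors in $(\F_2^W)^T$ with at most $aT$ nonzero blocks have a $((bW+d)T,O(T))$-cover.
\item[(2)] For every $\eta\in(0,1)$ there is a $\delta>0$ such that, for all large $M$, the vectors in $\F_2^M$ of weight at most $\delta M$ have an $(\eta M,O(M))$-cover.
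\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\lambda$ with $(2\lambda^2+a)/b<1$, and take the graph of Fact~\ref{fact:expander} on $\ell=\lfloor bT\rfloor$ vertices. Assign the blocks to the vertices, at most $2/b$ to each, and join each block to the $d$ neighbors of its vertex. A set $Y$ of at most $aT$ blocks occupies at least $b|Y|/2$ vertices. It is therefore joined to at least
\[
\frac{|Y|}{2\lambda^2/b+|Y|/\ell}\ge|Y|
\]
vertices. By Hall's theorem, every such set can be matched to distinct vertices.

Give each vertex $i$ a vector $x_i$ of $W$ variables, and give each joined pair $(t,i)$ a variable $s_{t,i}$. The $t$th output block is $\sum_i s_{t,i}x_i$. To produce a given vector, match its nonzero blocks to vertices, store each block at its vertex, and let $s$ be the indicator of the matching.

(2) Apply (1) with $a=\eta/8$, $b=\eta/4$, $W=\lceil4d/\eta\rceil$, and $T=\lceil M/W\rceil$, and put $\delta=a/W$.
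\end{proof}

Inner products of random vectors give biased bits in degree two, as in~\cite{AIK09}. We show that restricting their inputs to a random subspace approximately covers a Hamming ball with the optimal number of variables.

\begin{lemma}\label{lem:soft}
Fix an integer $a\ge1$ and let $p=(1-2^{-a})/2$. For $B\to\infty$ there is a map $Q$ of degree at most two, from $H(p)B+o(B)$ variables to $\F_2^B$, such that every $e$ with $|e|\le pB$ is within distance $o(B)$ of $\Range(Q)$.
\end{lemma}
\begin{proof}
Let $\ell=2aB$, and let $P\colon\F_2^\ell\to\F_2^B$ compute $B$ inner products of length $a$ on disjoint variables. On a uniform input, its outputs are independent and equal $1$ with probability $p$. So for $|e|\le pB$, the set $P^{-1}(e)$ has density at least $2^{-\kappa}$, where $\kappa=\lceil H(p)B\rceil\le\ell$.

Put $t=\lceil\ell^{2/3}\rceil$ and $\theta=2^{-\sqrt\ell}$. Choose $v_1,\dots,v_{\kappa+2t}\in\F_2^\ell$ independently and uniformly, and let $Q(x)=P(\sum_i x_iv_i)$. Fix $e$ and let $A_i=P^{-1}(e)+\mathrm{span}(v_1,\dots,v_i)$.

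Call a step $i\le\kappa+t$ \emph{bad} if $A_{i-1}$ has density below $\theta$ and $|A_i|<(2-1/\ell)|A_{i-1}|$. For a set $A$ of density $\mu$, the expectation of $|A\cap(A+v)|$ is $\mu|A|$. By Markov's inequality, each step is bad with probability at most $\ell\theta$, conditioned on the past. Hence there are $t$ or more bad steps with probability at most $((\kappa+t)\ell\theta)^t=2^{-\Omega(\ell^{7/6})}$. If there are fewer, then $A=A_{\kappa+t}$ has density at least $\theta$. Indeed, otherwise $\kappa$ of the steps would each multiply the density by at least $2-1/\ell$, making it at least $(1-1/(2\ell))^\kappa\ge1/2$.

Suppose that $A$ has density at least $\theta$. By McDiarmid's inequality, the distance from a uniform point to $A$ has mean at most $\ell^{3/4}$, and it exceeds $2\ell^{3/4}$ with probability at most $\theta$. So, except with probability $\theta^t\le 2^{-\ell^{7/6}}$, one of the last $t$ vectors is within $2\ell^{3/4}$ of $A$. Then some vector in the span of all the $v_i$ is within $2\ell^{3/4}$ of $P^{-1}(e)$, and its image under $P$ is within $2\ell^{3/4}$ of $e$. A union bound over the at most $2^B$ choices of $e$ finishes the proof.
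\end{proof}

\begin{lemma}\label{lem:ball}
For every $\gamma\in(0,1/2)$ there is a $c>0$ such that, for all large $M$, the set $\{e\in\F_2^M:|e|\le(1/2-\gamma)M\}$ has a $((1-c)M,O(M))$-cover.
\end{lemma}
\begin{proof}
Choose $a$ so that $p=(1-2^{-a})/2\ge(1-\gamma)/2$, and put $c=\gamma(1-H(p))/8$. Let $B$ be a large constant. Take $U$ from Fact~\ref{fact:covering} and $Q$ from Lemma~\ref{lem:soft}.

Pad $e$ with zeros and split it into $T=\lceil M/B\rceil$ blocks $e_t$ of length $B$. The fraction of blocks of weight above $pB$ is at most $(1-2\gamma)/(1-\gamma)\le1-\gamma$. Every block can be written as
\[
e_t=u_t+Q(x_t)+e'_t,\qquad u_t\in U,\quad |e'_t|=o(B),
\]
with $u_t=0$ whenever $|e_t|\le pB$. We cover the three summands separately.

For $(u_t)_t$, apply Lemma~\ref{lem:sparse}(1) with parameters $1-\gamma$ and $1-\gamma/2$ and with $W=\dim U$, and then apply the encoder of $U$ to each block. The constant $d$ does not depend on $B$. Together with the $T$ copies of $Q$, this takes
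\[
(1-\gamma/2)(1-H(p))B+H(p)B+o(B)=(1-4c)B+o(B)
\]
variables per block, which is at most $(1-3c)B$ for large $B$. For large $B$, Lemma~\ref{lem:sparse}(2) also covers $(e'_t)_t$ with $cBT$ variables. The total is at most $(1-2c)BT\le(1-c)M$, and each part has size $O(M)$.
\end{proof}

\begin{theorem}\label{thm:remote}
For every $\gamma\in(0,1/2)$ there is a $\rho>0$, and for every constant $K$ there is an $\eps=\eps(\gamma,K)>0$, such that the following task reduces to $\NC^0_3$-\Avoid{} with stretch $(1+\eps)n$. Given a linear circuit with $M$ outputs ($M$ large), at most $\rho M$ inputs, and size at most $KM$, find a vector at distance more than $(1/2-\gamma)M$ from its range.
\end{theorem}
\begin{proof}
Take $c$ from Lemma~\ref{lem:ball} and put $\rho=c/2$. Adding the circuit to the cover of the ball gives a $((1-\rho)M,O(M))$-cover of all vectors that are not solutions. Lemma~\ref{lem:encoding} turns it into an $\NC^0_3$ circuit with $n=O(M)$ inputs and at least $n+\rho M$ outputs.
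\end{proof}

\subsection{Low-Rank Matrices Are Close to One Code}\label{sec:lowrank}

For an integer $w\ge1$, set
\[
L=2000w,\qquad j=100w,\qquad r=2^{40w}.
\]
Let $\Sigma=([3]\times[3])\cup\{*\}$. The \emph{level} of a word in $\Sigma^L$ is its number of stars. Write $\bar J=[L]\setminus J$. A word whose set of stars is $J$ is given by a pair $u,v\in[3]^{\bar J}$. So a function $F$ on these words is a matrix $F_J$, with rows indexed by $u$ and columns by $v$.

Let $X$ be the set of words of level $j$. A vector $Z\in\F_2^X$ is then a batch of $\binom Lj$ square matrices $Z_J$ of side $3^{L-j}$. Write $\tau\preceq\sigma$ if $\tau_i=\sigma_i$ whenever $\sigma_i\ne*$. Define $\chi_\tau\in\F_2^X$ by $\chi_\tau(\sigma)=\mathbf 1[\tau\preceq\sigma]$. Our code is
\[
V=\mathrm{span}\{\chi_\tau:\ \tau\text{ has level at most }j-w\}.
\]

\begin{lemma}\label{lem:lowrank}
Let $Z\in\F_2^X$, and suppose that every $Z_J$ has rank at most $r$. Then there are $f,g\in\F_2^X$ such that $Z+(f+a)(g+b)\in V$ for all constants $a,b\in\F_2$.
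\end{lemma}
\begin{proof}
For $F\colon\Sigma^L\to\F_2$, let $\widehat F(\sigma)=\sum_{\tau\preceq\sigma}F(\tau)$. In each coordinate, this transform adds the nine other values to the value at $*$, so it is its own inverse. The only word of level at least $j$ that precedes $\sigma\in X$ is $\sigma$ itself. It follows that $Z+F|_X\in V$ whenever
\begin{equation}\label{eq:goal}
\widehat F_J=Z_J\ \text{ for }|J|=j,\qquad \widehat F_J=0\ \text{ for }j-w<|J|<j.
\end{equation}
We will find $f,g\colon\Sigma^L\to\F_2$ such that every $F=(f+a)(g+b)$ satisfies~\eqref{eq:goal}.

\paragraph{Sch\"onhage's identity.}
For $i\in[3]$ and for each \emph{letter} $c=(c_1,c_2)\in[2]\times[2]$, define functions $\Sigma\to\F_2$ by
\begin{align*}
x_i(u,v)&=\mathbf 1[u=i], & \varphi_c(u,v)&=\mathbf 1[u\in\{c_1,3\},\ v=c_2], & x_i(*)&=1, & \varphi_c(*)&=0,\\
y_i(u,v)&=\mathbf 1[v=i], & \psi_c(u,v)&=\mathbf 1[u=c_1,\ v\in\{c_2,3\}], & y_i(*)&=1, & \psi_c(*)&=0.
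\end{align*}
For the standard inner product on $\F_2^\Sigma$, one checks that
\begin{equation}\label{eq:identity}
\langle\varphi_c,\psi_{c'}\rangle=\mathbf 1[c=c'],\qquad
\langle x_i,y_{i'}\rangle=\langle x_i,\psi_c\rangle=\langle\varphi_c,y_i\rangle=0.
\end{equation}
Given $J\subseteq[L]$, a string $c$ of letters indexed by $J$, and $A\colon[3]^{\bar J}\to\F_2$, define the \emph{left term}
\[
\Phi[J,c,A](\tau)=\prod_{i\in J}\varphi_{c(i)}(\tau_i)\cdot\sum_{u\in[3]^{\bar J}}A(u)\prod_{i\in\bar J}x_{u_i}(\tau_i).
\]
The \emph{right term} $\Psi[J,c,B]$ is defined in the same way from $\psi$ and $y$.

Let $F=\Phi[J',c',A]\cdot\Psi[J'',c'',B]$. In computing $\widehat F_J$, each coordinate in $J$ contributes one of the inner products in~\eqref{eq:identity}. Hence $\widehat F_J=0$ unless
\begin{equation}\label{eq:match}
J\subseteq J'\cap J''\quad\text{and}\quad c'|_J=c''|_J.
\end{equation}
When~\eqref{eq:match} holds,
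\begin{equation}\label{eq:pair}
\widehat F_J(u,v)=A(u|_{\bar{J'}})\,B(v|_{\bar{J''}})\prod_{i\in J'\setminus J}\varphi_{c'(i)}(u_i,v_i)\prod_{i\in J''\setminus J}\psi_{c''(i)}(u_i,v_i).
\end{equation}

Since $\sum_i x_i=\sum_i y_i=1$, the constant function $1$ is both a left term and a right term, with empty set $J$. By~\eqref{eq:match}, if $f$ is a sum of left terms and $g$ is a sum of right terms, adding constants to them changes $\widehat{fg}$ only on level $0$. So it suffices to find such sums for which $F=fg$ satisfies~\eqref{eq:goal}.

\paragraph{Terms of depth $s$.}
Call the letters $(1,1)$ and $(1,2)$ \emph{marked}. For $0\le s<w$, a term has \emph{depth} $s$ if its set has size $j-s$ and its string has exactly $s$ marked letters. For each such set there are $\binom{j-s}{s}2^{j-s}\ge2^{99w}$ such strings.

Suppose that a left term of depth $s'$ and a right term of depth $s''$ satisfy~\eqref{eq:match} for a set $J$ of size $j-s$. Then $s',s''\le s$. The string $c'|_J$ has at least $s'-(s-s')$ marked letters, and $c''|_J$ has at most $s''$. This and the symmetric argument give
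\begin{equation}\label{eq:depth}
s-s''\le2(s-s')\qquad\text{and}\qquad s-s'\le2(s-s'').
\end{equation}
In particular, if one of the two terms has depth $s$, then both do. In that case $J'=J''=J$ and $c'=c''$, and~\eqref{eq:pair} equals $A(u)B(v)$.

\paragraph{Column spaces.}
For $|J|=j-s$ with $0\le s<w$, let $\mathcal A_J$ be the span of the functions
\[
u\mapsto A(u|_{\bar K})\,h(u)\qquad(u\in[3]^{\bar J}),
\]
where $K\supseteq J$ has size $j$, $A$ is a column of $Z_K$, and $h$ depends on at most $3s$ coordinates. For $s=0$ this is the column space of $Z_J$. In general,
\begin{equation}\label{eq:dim}
\dim\mathcal A_J\le r\binom Lw\binom L{3w}3^{3w}\le r\,(eL/w)^{4w}\le2^{40w}\cdot2^{52w}<2^{99w}.
\end{equation}

\paragraph{The construction.}
Start with $f=g=0$. In stage $s=0,\dots,w-1$, we add terms of depth $s$ to $f$ and $g$ so that~\eqref{eq:goal} holds for all $J$ of size $j-s$. Every left term $\Phi[J,c,A]$ that we add will have $A\in\mathcal A_J$. By~\eqref{eq:match}, this stage does not change $(\widehat{fg})_J$ for $|J|>j-s$.

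Fix $J$ of size $j-s$. Let $D_J$ be the difference between the value required by~\eqref{eq:goal} and the value of $(\widehat{fg})_J$ before stage $s$. We claim that the columns of $D_J$ lie in $\mathcal A_J$. For $s=0$ this holds because $D_J=Z_J$.

For $s>0$, the matrix $D_J$ is a sum of expressions~\eqref{eq:pair} with depths $s',s''<s$ and $A\in\mathcal A_{J'}$. Fix $v$. By~\eqref{eq:depth}, the factors other than $A$ together depend on at most $(s-s')+(s-s'')\le3(s-s')$ coordinates of $u$. Multiplying a generator of $\mathcal A_{J'}$ by them gives a generator of $\mathcal A_J$, because $3s'+3(s-s')=3s$. This proves the claim.

We can therefore write $D_J(u,v)=\sum_t A_t(u)B_t(v)$, where the $A_t$ form a basis of $\mathcal A_J$. By~\eqref{eq:dim}, we can choose distinct strings $c^t$ on $J$, each with exactly $s$ marked letters. Add $\sum_t\Phi[J,c^t,A_t]$ to $f$ and $\sum_t\Psi[J,c^t,B_t]$ to $g$, and do this for all $J$ of size $j-s$. By the remark after~\eqref{eq:depth}, this changes each $(\widehat{fg})_J$ by exactly $D_J$. After the last stage, \eqref{eq:goal} holds.
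\end{proof}

\subsection{A Linear-Size Encoder}\label{sec:encoder}

\begin{lemma}\label{lem:encoder}
For every $\rho>0$ there is a constant $b$ such that the following holds for all large $L$ divisible by $2000b$. One can construct in time $2^{O(L)}$ an integer $1\le k\le L$ and a linear circuit with $M=k|X|$ outputs, at most $\rho M$ inputs, and size $O(M)$, whose range contains $V^k$.
\end{lemma}
\begin{proof}
Split $[L]$ into $\ell=L/b$ groups of size $b$. Call a group \emph{light} for a word $\tau$ if it contains at most $0.0497b$ stars of $\tau$. A word of level at most $j-w=0.0495L$ has at least $(1-495/497)\ell\ge\ell/250$ light groups.

\paragraph{The code of one group.}
Fix a group $\Gamma$. Partition $X$ into classes according to the symbols outside $\Gamma$. All words of a class have the same number $t$ of stars in $\Gamma$, and the class has $n_t=\binom bt9^{b-t}$ elements. On this class, let $U_t$ be the span of the functions $\sigma\mapsto\mathbf 1[\pi\preceq\sigma|_\Gamma]$, where $\pi\in\Sigma^\Gamma$ has at most $0.0497b$ stars. Let $V_\Gamma\subseteq\F_2^X$ be the direct sum of these spaces over all classes.

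If $\Gamma$ is light for $\tau$, then $\chi_\tau\in V_\Gamma$. Indeed, on each class $\chi_\tau$ is either zero or the function given by $\pi=\tau|_\Gamma$. The classes have constant size, so $V_\Gamma$ is the range of a linear circuit with $\dim V_\Gamma$ inputs and size $O_b(|X|)$.

The ratio $\dim V_\Gamma/|X|$ is the expectation of $\dim U_t/n_t$, where $t$ is the number of stars in $\Gamma$ of a uniform word of $X$. This number is hypergeometric, with mean $b/20$ and variance at most $b$. So $0.0499b\le t\le b/19$ with probability $1-O(1/b)$. For $1\le i\le b/19$ we have $n_{i-1}/n_i=9i/(b-i+1)\le1/2$. Hence, for $t$ in this range,
\[
\dim U_t\le\sum_{i\le0.0497b}n_i\le2^{1-0.0002b}\,n_t.
\]
It follows that $\dim V_\Gamma=O(|X|/b)$, with an absolute implied constant.

\paragraph{Combining the groups.}
Take $E\colon\F_2^k\to\F_2^\ell$ from Fact~\ref{fact:spielman}. As in~\cite{ABNNR92}, we use an expander to increase the fraction of erasures that can be tolerated. Identify the groups with $[\ell]$, and take the graph of Fact~\ref{fact:expander} on $[\ell]$ with $\lambda^2=\delta_0/250$. Its degree $d$ is an absolute constant, and every set of at least $\ell/250$ vertices has at least $(1-\delta_0)\ell$ neighbors.

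For each $i\in[\ell]$, the circuit uses fresh inputs to generate an arbitrary vector
\[
z_i\in\sum_{\Gamma\text{ adjacent to }i}V_\Gamma.
\]
Then, for each $\sigma\in X$, it outputs $E^T(z_1(\sigma),\dots,z_\ell(\sigma))\in\F_2^k$. Since $\ell\le k/\delta_0$, the size is $O_b(M)$. The number of inputs is $O(d\ell|X|/b)=O(M/b)$, with an absolute implied constant. We choose $b$ so that this is at most $\rho M$.

The range is a subspace, so it remains to produce the vector $\sigma\mapsto\chi_\tau(\sigma)e$ for each $e\in\F_2^k$ and each $\tau$ of level at most $j-w$. Let $I$ be the set of vertices adjacent to a group that is light for $\tau$. Then $|I|\ge(1-\delta_0)\ell$, so no nonzero codeword of $E$ vanishes on $I$. Equivalently, the columns of $E^T$ indexed by $I$ span $\F_2^k$. Choose $\xi\in\F_2^\ell$ supported on $I$ with $E^T\xi=e$. The choice $z_i=\xi_i\chi_\tau$ is allowed for every $i$, and it gives the required output.
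\end{proof}

\subsection{Rigid Matrices and Other Consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Take $b$ from Lemma~\ref{lem:encoder}, and let $L$ be the largest multiple of $2000b$ with $8^L\le N$. Then $r=2^{L/50}=\Omega(N^{1/150})$, which exceeds $N^{1/200}$ for large $N$. We use the circuit of Lemma~\ref{lem:encoder}, and denote its range by $W$.

A vector $z\in\F_2^M$ is a list of $k\binom Lj$ square matrices of side $3^{L-j}$. Place them side by side to form a strip. Both sides of the strip have length at most $L\cdot6^L=o(N)$. So disjoint copies of the strip fill all but an $o(1)$ fraction of an $N\times N$ matrix. Let $R(z)$ be this matrix, with zeros in the remaining entries.

Suppose that $z$ has distance at least $(1/4+\delta)M$ from $W$. Take a matrix of rank at most $r$, and let $Z\in\F_2^M$ be its restriction to one copy of the strip. Every matrix in the list $Z$ has rank at most $r$. Applying Lemma~\ref{lem:lowrank} to each of the $k$ batches gives $f,g\in\F_2^M$ with
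\[
Z+(f+a)(g+a')\in V^k\subseteq W\qquad\text{for all }a,a'\in\F_2.
\]
In each coordinate, exactly one of the four products $(f+a)(g+a')$ equals $1$. The average distance from $z$ to these four codewords is therefore
\[
\tfrac14\bigl(M-|z+Z|\bigr)+\tfrac34|z+Z|=\tfrac14M+\tfrac12|z+Z|.
\]
Hence $|z+Z|\ge2\delta M$. Summing over the copies of the strip proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be given by Theorem~\ref{thm:remote} for $\gamma/4$. For this $\rho$, the circuit of Theorem~\ref{thm:code} has size at most $KM$ for a constant $K$. Put $\eps=\eps(\gamma/4,K)$. One call to the assumed algorithm gives a vector $z$ at distance more than $(1/2-\gamma/4)M$ from the range of the circuit. Then $R(z)$ differs from every matrix of rank at most $N^{1/200}$ in at least $(1/2-\gamma/2-o(1))N^2$ entries. For large $N$, some row contains more than $(1/2-\gamma)N$ of these entries.
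\end{proof}

Theorem~\ref{thm:remote} also applies to codes with sparse generator matrices. This gives the two corollaries announced in the introduction.

\begin{corollary}
For every $k\geq1$ there are constants $C_k$ and $\eps_k>0$ such that $\NC^0_k$-\Avoid{} with stretch $C_kn$ reduces to $\NC^0_3$-\Avoid{} with stretch $(1+\eps_k)n$.
\end{corollary}
\begin{proof}
Keep $M\ge m/2^{2^k}$ outputs that use the same predicate $P$, and write output $e$ as $P(x_{e_1},\dots,x_{e_k})$. Consider the linear map
\[
(c,x^1,\dots,x^k)\mapsto\bigl(c+x^1_{e_1}+\dots+x^k_{e_k}\bigr)_e,\qquad c\in\F_2,\ x^i\in\F_2^n.
\]
Let $\alpha_S$ be the Fourier coefficients of $(-1)^P$, so that $\sum_S|\alpha_S|\le2^{k/2}$. If the kept outputs equal $y$ on input $x$, then $\sum_S\alpha_S(-1)^{y_e+\sum_{i\in S}x_{e_i}}=1$ for every $e$. Averaging over $e$, some $S$ has correlation at least $2^{-k/2}$ in absolute value. So $y$ is within distance $(1/2-2^{-k/2-1})M$ of the range of the linear map. For large $C_k$, Theorem~\ref{thm:remote} finds a vector farther away than this, and any extension of it to the other outputs is a solution.
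\end{proof}

The next proof uses the Sauer--Shelah argument of Li, Ren, and Zhong~\cite{LRZ26}. For comparison, the refutation witnesses of Feige, Kim, and Ofek~\cite{FKO06} need $\Omega(n^{1.4})$ constraints.

\begin{corollary}
There are constants $\Delta$ and $\eps>0$ such that, if $\NC^0_3$-\Avoid{} with stretch $(1+\eps)n$ is in $\FP$, then the following holds. For every list of $\Delta n$ parities of three out of $n$ variables, all but a $2^{-\Omega(n)}$ fraction of right-hand sides $y$ have a polynomial-time verifiable certificate that every assignment violates at least $1/12$ of the equations.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:remote} with $\gamma=1/4$. Put $M=\lceil1/\rho\rceil n$ and $\Delta n=3M$. For any set $I$ of $M$ parities, we can compute in polynomial time a right-hand side $z_I$ for which every assignment violates more than $M/4$ equations. A certificate for $y$ is a set $I$ with $y|_I=z_I$. The strings without a certificate shatter no set of size $M$. By the Sauer--Shelah lemma, there are at most $2^{3M\cdot H(1/3)}$ of them.
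\end{proof}

\section{An Algorithm for $\NC^0_3$-\Avoid{} with Linear Stretch}\label{sec:alg}

Following~\cite{GLY26}, we handle affine outputs by linear algebra and drop the cubic Fourier term of the other outputs. We then choose the output string using the following extension of the theorem of Batson, Spielman, and Srivastava~\cite{BSS12}.

\begin{fact}[\cite{CHS16}]\label{fact:bss}
Given positive semidefinite $n\times n$ matrices $B_1,\dots,B_M$ and $\eta\in(0,1)$, one can find in deterministic polynomial time weights $s_e\ge0$, at most $O(n/\eta^2)$ of them nonzero, such that $\sum_e s_eB_e$ lies between $\sum_eB_e$ and $(1+\eta)\sum_eB_e$ in the semidefinite order.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $n\ge3$. If $n+1$ outputs are affine over $\F_2$, their joint range is a proper affine subspace, and Gaussian elimination finds a solution. Otherwise, keep the $M\ge m-n$ non-affine outputs and view them as functions $f_e\colon\{\pm1\}^n\to\{\pm1\}$.

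Let $p_e$ be the part of degree at most two in the Fourier expansion of $f_e$. Since $f_e$ is not affine, its cubic coefficient is at most $3/4$ in absolute value. Hence
\begin{equation}\label{eq:margin}
1/4\le f_e(x)p_e(x)\le7/4\qquad\text{for all }x.
\end{equation}
Let $\xi=(1,x)$, and write $p_e(x)=\xi^TP_e\xi$. Here $P_e$ is symmetric, is supported on a set of four coordinates, and has Frobenius norm at most $1$ by Parseval's identity. Let $D_e$ be the diagonal indicator matrix of these four coordinates. The block-diagonal matrix $B_e$ with blocks $D_e+P_e$ and $D_e-P_e$ is positive semidefinite.

Apply Fact~\ref{fact:bss} with $\eta=1/24$, and evaluate the quadratic forms at $(\xi,0)$ and $(0,\xi)$. For every $x$ and both signs,
\[
0\le\sum_e(s_e-1)\bigl(4\pm p_e(x)\bigr)\le6\eta M.
\]
Subtracting the two sums gives $\sum_e(s_e-1)p_e(x)\le3\eta M=M/8$.

Set $y_e=1$ if $s_e\ge1$ and $y_e=-1$ otherwise, and set the other outputs arbitrarily. If $f_e(x)=y_e$ for all $e$, then~\eqref{eq:margin} gives
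\[
\sum_e(s_e-1)p_e(x)\ge\frac14\sum_e|s_e-1|\ge\frac{M-O(n)}4.
\]
This exceeds $M/8$ when $C$ is large enough. Hence $y$ is outside the range.
\end{proof}

\begin{thebibliography}{ABNNR92}
\small

\bibitem[ABNNR92]{ABNNR92} N.~Alon, J.~Bruck, J.~Naor, M.~Naor, and R.~Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. \emph{IEEE Trans. Inf. Theory}, 1992.

\bibitem[AC19]{AC19} J.~Alman and L.~Chen. Efficient construction of rigid matrices using an NP oracle. In \emph{FOCS}, 2019.

\bibitem[AIK06]{AIK06} B.~Applebaum, Y.~Ishai, and E.~Kushilevitz. Cryptography in $\mathrm{NC}^0$. \emph{SIAM J. Comput.}, 2006.

\bibitem[AIK09]{AIK09} B.~Applebaum, Y.~Ishai, and E.~Kushilevitz. Cryptography with constant input locality. \emph{J. Cryptology}, 2009.

\bibitem[Alo21]{Alo21} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 2021.

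\bibitem[APY09]{APY09} N.~Alon, R.~Panigrahy, and S.~Yekhanin. Deterministic approximation algorithms for the nearest codeword problem. In \emph{RANDOM}, 2009.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BHPT20]{BHPT20} A.~Bhangale, P.~Harsha, O.~Paradise, and A.~Tal. Rigid matrices from rectangular PCPs. In \emph{FOCS}, 2020.

\bibitem[BSS12]{BSS12} J.~Batson, D.~Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 2012.

\bibitem[CHS16]{CHS16} M.~de Carli Silva, N.~Harvey, and C.~Sato. Sparse sums of positive semidefinite matrices. \emph{ACM Trans. Algorithms}, 2016.

\bibitem[Coh83]{Coh83} G.~Cohen. A nonconstructive upper bound on covering radius. \emph{IEEE Trans. Inf. Theory}, 1983.

\bibitem[Cop82]{Cop82} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 1982.

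\bibitem[FIKW22]{FIKW22} I.~Fosli, Y.~Ishai, V.~Kolobov, and M.~Wootters. On the download rate of homomorphic secret sharing. In \emph{ITCS}, 2022.

\bibitem[FKO06]{FKO06} U.~Feige, J.~H. Kim, and E.~Ofek. Witnesses for non-satisfiability of dense random 3CNF formulas. In \emph{FOCS}, 2006.

\bibitem[Fri93]{Fri93} J.~Friedman. A note on matrix rigidity. \emph{Combinatorica}, 1993.

\bibitem[GGNS23]{GGNS23} K.~Gajulapalli, A.~Golovnev, S.~Nagargoje, and S.~Saraogi. Range avoidance for constant-depth circuits: Hardness and algorithms. In \emph{RANDOM}, 2023.

\bibitem[GLW22]{GLW22} V.~Guruswami, X.~Lyu, and X.~Wang. Range avoidance for low-depth circuits and connections to pseudorandomness. In \emph{RANDOM}, 2022.

\bibitem[GLY26]{GLY26} V.~Guruswami, X.~Lyu, and W.~Yuan. Cell-probe lower bounds via semi-random CSP refutation: Simplified and the odd-locality case. In \emph{SODA}, 2026. arXiv:2507.22265.

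\bibitem[KKB88]{KKB88} M.~Kaminski, D.~Kirkpatrick, and N.~Bshouty. Addition requirements for matrix and transposed matrix products. \emph{J. Algorithms}, 1988.

\bibitem[KKMP21]{KKMP21} R.~Kleinberg, O.~Korten, D.~Mitropolsky, and C.~Papadimitriou. Total functions in the polynomial hierarchy. In \emph{ITCS}, 2021.

\bibitem[Kor21]{Kor21} O.~Korten. The hardest explicit construction. In \emph{FOCS}, 2021.

\bibitem[KPI25]{KPI25} O.~Korten, T.~Pitassi, and R.~Impagliazzo. Stronger cell probe lower bounds via local PRGs. In \emph{FOCS}, 2025.

\bibitem[LRZ26]{LRZ26} X.~Li, H.~Ren, and Y.~Zhong. Many proof complexity generators inside one demi-bits generator. arXiv:2609.23228, 2026.

\bibitem[RSW22]{RSW22} H.~Ren, R.~Santhanam, and Z.~Wang. On the range avoidance problem for circuits. In \emph{FOCS}, 2022.

\bibitem[Sch81]{Sch81} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.}, 1981.

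\bibitem[Spi96]{Spi96} D.~Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inf. Theory}, 1996.

\bibitem[Tan84]{Tan84} R.~M. Tanner. Explicit concentrators from generalized $N$-gons. \emph{SIAM J. Algebraic Discrete Methods}, 1984.

\bibitem[Tom26]{Tom26} T.~S. Tomar. Lower bounds for inner product and Kronecker powers: Composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

\bibitem[Val77]{Val77} L.~Valiant. Graph-theoretic arguments in low-level complexity. In \emph{MFCS}, 1977.

\end{thebibliography}
\end{document}
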